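# Spanning trees with drift and the true self-repelling motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spanning tree of $\mathbb Z^2$ that Wilson's algorithm builds from a random walk with drift. Under parabolic scaling, we show that the tree converges to the Brownian web and that its Peano curve converges to the plane-filling curve of the true self-repelling motion. This holds for ballistic walks in an i.i.d. random environment, where the chain is not reversible. For homogeneous walks it holds at every scale beyond the correlation length, however weak the drift.

## 1. Introduction

Wilson's algorithm turns a Markov chain into a random spanning tree. One runs the chain from a vertex and erases its loops, runs it from a second vertex until it meets the first path, erases loops again, and continues in this way. For simple random walk on $\mathbb Z^2$ the output is the uniform spanning tree. Its branches converge to $\mathrm{SLE}_2$, and the Peano curve that winds around it converges to $\mathrm{SLE}_8$ [LSW04].

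A drift $v$ destroys conformal invariance. At distances of order $1/|v|$, the correlation length, the branches are described by massive $\mathrm{SLE}_2$ [MS10, BHS22]. We are interested in what lies beyond this window. There a single branch looks like the graph of a Brownian motion, and the natural candidate for the whole tree is the *Brownian web*, the system of coalescing Brownian motions started from every point of the plane.

The usual convergence criteria for the web concern paths that are graphs of functions and that can be revealed in order of time. Wilson's branches have neither property. They make overhangs, and a later part of a walk can erase an earlier part. At weak drift they are fractal on many scales, and so many of them start in the scaling window that a union bound cannot exclude a long overhang. Our first theorem shows that none of this affects the limit.

**Theorem 1** (Informal version of Theorem 2.1). *Consider either a ballistic walk in an i.i.d. environment, or a homogeneous walk with drift $v=v_L$ satisfying $L|v|\to\infty$. Rescale by $L$ along the drift and diffusively across it. Then the set of all branches of Wilson's tree converges to the Brownian web.*

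The Peano curve is a more sensitive object, since one exceptional branch would send it on a macroscopic excursion in negligible time. The web has a Peano curve of its own, found by Tóth and Werner [TW98]. Its first coordinate is the *true self-repelling motion*.

**Theorem 2** (Informal version of Theorem 2.2). *In the same settings, the Peano curve parametrized by area converges locally uniformly to the Tóth–Werner curve, jointly with the convergence in Theorem 1.*

In particular, $N$ steps of the Peano curve move it a distance of order $N^{2/3}$ along the drift and $N^{1/3}$ across it, in place of the isotropic $N^{1/2}$. For a weak homogeneous drift this behaviour sets in as soon as $N|v|^2\to\infty$. As far as we know, neither limit was previously established for a Wilson tree whose walk can step backwards.

### 1.1 Previous work

The Brownian web originates with Arratia [Arr79] and Tóth and Werner [TW98]. Its topology and the first convergence criteria are due to Fontes, Isopi, Newman and Ravishankar [FINR04]; see [SSS17] for a survey. Convergence is known for many directed models, including non-simple coalescing walks [NRS05], oriented percolation [SS13] and the directed spanning forest [CSST21].

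The result closest to Theorem 2 is that of Newman and Ravishankar [NR06]. They proved it for coalescing simple random walks, which form Wilson's tree in the degenerate case where backward steps are forbidden. The true self-repelling motion is also the limit of a one-dimensional self-repelling walk [KP25].

For trees with backward steps, Martinez Dibene [MD20] studied connectivity and ends when the drift is along an axis. Branches in the near-critical window were studied in [MS10, CW21, BHS22]. Convergence of the isotropic Peano curve in its area parametrization is due to Holden and Sun [HS18].

### 1.2 Outline of the paper

Section 2 defines the objects and states the results. Section 3 explains the strategy and states two auxiliary theorems. Section 4 treats finitely many branches. Sections 5 and 6 control all branches at once, in a random environment and at weak drift respectively. Section 7 proves the main theorems.

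## 2. Definitions and main results

### 2.1 Two families of walks

An *environment* $\omega$ assigns to each $x\in\mathbb Z^2$ a probability vector $\omega(x,\cdot)$ on $\{\pm e_1,\pm e_2\}$. We assume throughout that $\omega(x,e)\ge\kappa$ for a fixed $\kappa>0$. We write $\mathbb P^\omega$ for probabilities given $\omega$, and $\mathbb P$ for their average over $\omega$. Let $L=L_n\to\infty$ be a sequence of integers.

A time $k\ge1$ is a *regeneration time* of a walk $X$ if $X_j\cdot e_1<X_k\cdot e_1\le X_l\cdot e_1$ whenever $j<k\le l$. List these times as $\tau_1<\tau_2<\cdots$.

**Setting R.** The vectors $\omega(x,\cdot)$ are i.i.d., with a law that does not depend on $n$. Almost surely $X_k\cdot e_1\to\infty$, and $\tau_1$ has finite moments of all orders under $\mathbb P$.

After a lattice symmetry, this covers every environment satisfying Sznitman's ballisticity condition $(T')$ [Szn02]. We use two known facts.

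- **(R1)** Each gap $\tau_{i+1}-\tau_i$ has the law of $\tau_1$ conditioned on a fixed event of positive probability, and $X_k/k\to v$ with $v_1>0$ [SZ99].
- **(R2)** For almost every $\omega$, the process $k^{-1/2}(X_{\lfloor ks\rfloor}-ksv)$ converges under $\mathbb P^\omega$ to a Brownian motion with a deterministic covariance $\Sigma$ [RAS09, BZ08]. This matrix is nondegenerate [Szn00].

**Setting H.** We have $\omega(x,\cdot)=p$ for all $x$, where $p=p_n$ may depend on $n$. The drift $v=\sum_e p(e)e$ satisfies $v_1\ge|v_2|$ and $Lv_1\to\infty$. Here $\Sigma$ is the covariance of one step.

The condition $v_1\ge |v_2|$ only fixes the orientation of the lattice. In both settings, put
$$\alpha=\frac{v_2}{v_1},\qquad \sigma^2=\frac{(-\alpha,1)\,\Sigma\,(-\alpha,1)^{\mathsf T}}{v_1},\qquad \Phi_n(x)=\Big(\frac{x_1}{L},\ \frac{x_2-\alpha x_1}{\sigma\sqrt L}\Big).$$
We call the coordinates of a rescaled point $z=(t,h)$ its *abscissa* and *height*. We apply $\Phi_n$ to lattice objects without comment when comparing them with continuum ones. Let $\mathsf B_K=[-K,K]^2$ and $Q=\mathbb Q^2$. For $z=(t,h)$ define the vertex
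$$[z]=\big(c,\lfloor \alpha c+h\sigma\sqrt L\rfloor\big),\qquad c=\lfloor tL\rfloor .$$

### 2.2 Wilson's tree and its Peano curve

Given $\omega$, place at each vertex $y$ an independent *stack* of i.i.d. steps with law $\omega(y,\cdot)$. Let $X^x$ be the walk from $x$ that, on its $j$-th visit to $y$, takes the $j$-th step in the stack at $y$. It is transient. Its chronological loop erasure $\gamma_x$ is the *branch* of $x$.

We use Wilson's cycle-popping theorem in the following form [Wil96], [BLPS01, Section 5]; its proof does not need reversibility. If $y\in\gamma_x$, then $\gamma_y$ is the part of $\gamma_x$ after $y$, and we call $x$ a *descendant* of $y$. So the branches form a directed spanning forest $T=T_n$. Moreover, given $\omega$, any finite list of branches has the law produced by Wilson's algorithm from independent walks.

Lemma 4.4 shows that $T$ is a single tree and that each vertex has finitely many descendants. The *merge vertex* of two branches is their first common vertex. For a finite set $F\subset Q$, write $T_F=\bigcup_{z\in F}\gamma_{[z]}$.

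The *corners* of $x$ are the four points $x+(\pm\frac14,\pm\frac14)$. The *Peano curve* $\mathcal P$ walks around $T$ in steps of length $\frac12$, keeping the tree on its right, with $\mathcal P(0)=(\frac14,\frac14)$. It visits every corner exactly once. We interpolate linearly and set
$$\eta_n(s)=\Phi_n\big(\mathcal P(4\sigma L^{3/2}s)\big),\qquad s\in\mathbb R .$$
With this normalization, $\eta_n$ fills unit area in unit time.

### 2.3 The Brownian web and the Tóth–Werner curve

We recall standard facts from [TW98, FINR04, SSS17]. Let $(W_z)_{z\in Q}$ be coalescing standard Brownian motions, with the abscissa playing the role of time. The *Brownian web* $\mathcal W$ is the closure of this family in the space of paths with a starting point. It is compact, and it contains the restriction of each of its paths to any later half-line.

Each fixed point $z$ almost surely starts exactly one path $W_z$ of $\mathcal W$, and exactly one backward path $\widehat W_z$ of the dual web. Dual paths are backward coalescing Brownian motions, and they do not cross forward paths.

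Joining $\widehat W_z$ to $W_z$ gives a function $\Lambda_z:\mathbb R\to\mathbb R$, the *line* of $z$. For fixed $z\ne z'$, almost surely neither point lies on the line of the other. The two lines are then ordered, and they agree outside a bounded interval. Write $z\prec z'$ if $\Lambda_z\le\Lambda_{z'}$. Equivalently, $W_z$ is below $W_{z'}$ just before they coalesce.

For $z\prec z'$, the set of $w$ with $z\prec w\prec z'$ is, up to a null set, the bounded nonempty open region between the two lines. Put
$$A(z)=\int_{\mathbb R}\big(\Lambda_z(t)-\Lambda_0(t)\big)\,dt .$$
The *Tóth–Werner curve* is the almost surely unique continuous $\eta:\mathbb R\to\mathbb R^2$ such that $\eta(A(z))=z$ for all $z\in Q$. Its first coordinate is the stationary true self-repelling motion. The construction is due to [TW98]. Our argument in Section 7 also gives existence and uniqueness, so we do not assume them.

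### 2.4 Main results

Fix $K$, and stop all curves when they first reach abscissa $K+1$. Compare stopped curves in the uniform distance modulo increasing reparametrization. Let $d_K(T_n,\mathcal W)$ be the infimum of those $\varepsilon$ such that:

- every branch starting in $\mathsf B_K$ is within $\varepsilon$ of a path of $\mathcal W$;
- every path of $\mathcal W$ starting in $\mathsf B_K$ is within $\varepsilon$ of a branch.

**Theorem 2.1.** *In Setting R or Setting H, the trees $T_n$ can be coupled with $\mathcal W$ so that $d_K(T_n,\mathcal W)\to0$ in probability for every $K$.*

**Theorem 2.2.** *In the same coupling, $\eta_n\to\eta$ locally uniformly, in probability. In Setting R we also have $\mathbb E^\omega\Psi(\eta_n)\to\mathbb E\Psi(\eta)$ in probability for every bounded continuous functional $\Psi$.*

Setting H places no lower bound on the rate at which $Lv_1$ diverges. It therefore identifies the infinite-mass limit of the near-critical curves.

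**Corollary 2.3.** *Take $p(\pm e_1)=\frac14\pm\frac m{2L}$ and $p(\pm e_2)=\frac14$. For each $m$, suppose that $\zeta^m$ is a subsequential limit in law of $s\mapsto\mathcal P(4L^2s)/L$ as $L\to\infty$. Then, as $m\to\infty$,*
$$s\longmapsto\Big(\zeta_1^m\big(s/\sqrt{2m}\big),\ \sqrt{2m}\,\zeta^m_2\big(s/\sqrt{2m}\big)\Big)$$
*converges in law to $\eta$.*

**Remark 2.4.** We do not construct the curves $\zeta^m$; the corollary applies to whichever limits exist. We also use planarity throughout, so walks with longer jumps are not covered.

## 3. Proof sketch and two auxiliary results

Finitely many branches are easy to handle. A loop of a drifted walk is short on the scale $L$, so loop erasure is invisible in the limit. When two limiting Brownian graphs cross, planarity forces the lattice paths to meet.

The work lies in passing from finitely many branches to all of them. The following theorem does this. It is a parabolic counterpart of Schramm's finiteness theorem for the uniform spanning tree [Sch00].

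**Theorem 3.1** (Absorption). *In either setting, for every $K$ and $\varepsilon>0$ there is a finite $F\subset Q$ such that the following holds for all large $n$, with probability at least $1-\varepsilon$. For every vertex $x$ in $\mathsf B_K$, the part of $\gamma_x$ up to its first vertex in $T_F$ has diameter at most $\varepsilon$.*

The main step excludes paths that are long in the direction of the drift.

**Proposition 3.2.** *In either setting, for every $K$, every rational $r\in(0,1]$ and every $\varepsilon>0$, there is a finite $F\subset Q$ such that the following holds for all large $n$, with probability at least $1-\varepsilon$. Every directed path of $T$ that stays in $\mathsf B_K$ and avoids $T_F$ has a range of abscissae of length less than $4r$.*

To prove this, we cut a column into intervals of rescaled length $\delta$ and start *guard* branches from their ends. A long path that avoids the guards needs two things. It must arrive at some interval from far behind, and the guards of that interval must fail to merge quickly. Each event has probability $O(\delta)$, and we show that they are nearly independent. Since there are only $O(1/\delta)$ intervals, this suffices. The two settings require different bounds on the first event.

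**Random environment.** Here overhangs are short, but we have no random walk description of the dual tree. We count arrivals directly. For a column $c>x_1$, let $a_c(x)$ be the first vertex of $\gamma_x$ in that column, and define
$$\mathcal A(b,c)=\{a_c(x):x_1=b\},\qquad \rho(\ell)=\mathbb P\big((\ell,0)\in\mathcal A(0,\ell)\big).$$

**Theorem 3.3.** *In Setting R there is a constant $C$ such that $\rho(\ell)\le C\ell^{-1/2}$ for all $\ell\ge1$.*

A density bound plays the same role for directed walks in [NRS05]. We obtain ours from a recursion over scales, which needs no estimate on branches started from neighbouring vertices.

**Weak drift.** Here we have no a priori bound on overhangs, but the dual tree is again a Wilson tree, with the opposite drift. A path cannot arrive from far behind if the dual guards have merged. This is a lattice form of the wedge argument for the web [SSS17]. Dual branches are also used to limit the overhangs of Temperleyan paths in [CDF26].

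**The Peano curve.** By Theorem 3.1, the Peano curve stays close to the contour of $T_F$. Every stretch of this contour receives further branches, which gives equicontinuity. The time between two points is the area of the set of points ordered between them, and this can be read from finitely many branches.

## 4. Basic tools

Let $f:[t_0,\infty)\to\mathbb R$ be continuous. For rescaled lattice paths $\pi_n$, write $\pi_n\Rightarrow f$ if they have continuous nondecreasing parametrizations by $[t_0,\infty)$ such that:

- $\pi_n(t)\to(t,f(t))$ locally uniformly;
- for each $t$, the smallest abscissa visited by $\pi_n$ after parameter $t$ tends to $t$.

Thus, in a bounded region, the parameter of a vertex equals its abscissa up to $o(1)$. We use the mirror image of this definition for backward paths. For random paths, convergence in law means that the convergence holds almost surely in some coupling.

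**Lemma 4.1.** *Suppose that $\pi_n\Rightarrow f$ and $\pi_n'\Rightarrow g$, where either sequence may be backward. If $f-g$ has strictly opposite signs at $t_1<t_2$, then for large $n$ the parts of $\pi_n$ and $\pi_n'$ with parameters in $[t_1,t_2]$ intersect.*

*Proof.* The map $(t,u)\mapsto(t-u,f(t)-g(u))$ does not vanish on the boundary of $[t_1,t_2]^2$, and it winds once around the origin there. By uniform convergence, the same holds for $\pi_n(t)-\pi_n'(u)$ when $n$ is large. So this map has a zero in the square. $\square$

Two paths in $\mathbb Z^2$ that intersect share a vertex, and we use this without further mention.

**Lemma 4.2.** *Suppose that $\Phi_n(x_i^n)\to z_i$ for $1\le i\le k$. Let $Y_i^n$ be walks from $x_i^n$ that are independent given $\omega$. Then, jointly in law, $Y^n_i\Rightarrow B_i$, where the $B_i$ are independent Brownian motions started from the $z_i$. The loop erasure of $Y_i^n$, or of any initial segment of it, stays within $o(1)$ of the walk on bounded parameter ranges. The full loop erasure also satisfies $\Rightarrow B_i$.*

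*Proof.* Let each step advance the parameter by $v_1/L$.

In Setting R, (R2) and stationarity show that the conditional law of each rescaled walk given $\omega$ converges in probability to that of the graph of $B_i$. Conditional independence gives joint convergence. By (R1), any fixed parameter interval contains a regeneration time with probability tending to one. This gives the second condition in the definition of $\Rightarrow$.

In Setting H, the abscissa has variance $O(1/(Lv_1))=o(1)$ on bounded parameter ranges. The increments of $x_2-\alpha x_1$ are centred and bounded, with variance at least $2\kappa$, so Donsker's theorem applies. The probability of ever retreating by $\varepsilon L$ columns from a given position is at most $(p(-e_1)/p(e_1))^{\varepsilon L}\le e^{-\varepsilon Lv_1}$. This gives the second condition.

Parametrize the loop erasure so that it rests while the walk traces an erased loop. The two ends of a loop have the same abscissa, so their parameters differ by $o(1)$. Hence the loop has diameter $o(1)$, which proves the remaining claims. $\square$

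**Lemma 4.3.** *Suppose in addition that the $z_i$ are distinct. The following hold jointly in law, for all $i\ne j$.*

1. *$\gamma_{x_i^n}\Rightarrow W_{z_i}$.*
2. *The merge vertex of $\gamma_{x_i^n}$ and $\gamma_{x_j^n}$ converges to the point where $W_{z_i}$ and $W_{z_j}$ coalesce.*
3. *For large $n$, turning clockwise from the outgoing edge at this vertex, we meet $\gamma_{x_i^n}$ before $\gamma_{x_j^n}$ if and only if $z_i\prec z_j$.*

*Proof.* Run Wilson's algorithm with the walks of Lemma 4.2, coupled to converge almost surely. We prove 1 and 2 by induction on $i$.

Let $\tau$ be the first abscissa at which $B_i$ meets an earlier limiting path, say $W_{z_j}$. Almost surely $\tau$ is finite, and the meeting point is neither a starting point nor a coalescence point of earlier paths. Also, $B_i-W_{z_j}$ takes both signs in every neighbourhood of $\tau$.

By uniform convergence, $Y_i^n$ does not meet the earlier branches before parameter $\tau-o(1)$. By Lemma 4.1, it meets them by parameter $\tau+o(1)$. Thus the new branch converges to the path that follows $B_i$ until $\tau$ and $W_{z_j}$ afterwards. This is the usual construction of coalescing Brownian motions, which proves 1.

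Earlier paths through the meeting point coalesced with each other strictly before $\tau$, and the remaining earlier paths coalesce with $W_{z_j}$ strictly after $\tau$. So 2 follows from the induction hypothesis.

For 3, take a narrow, tall rectangle around the coalescence point. Follow the three arms from the merge vertex until they leave it. The outgoing arm leaves through the right side. The incoming arms leave through the left side, in the same vertical order as $W_{z_i}$ and $W_{z_j}$. The arms are disjoint, so their cyclic order at the vertex agrees with their cyclic order on the boundary. $\square$

**Lemma 4.4.** *Almost surely, $T$ is connected and every vertex has finitely many descendants.*

*Proof.* Keep the law of the environment fixed and let $L\to\infty$.

Two fixed vertices both rescale to the origin. The difference of two independent Brownian motions takes both signs. By Lemmas 4.1 and 4.2, the walk from the second vertex meets the branch of the first with probability tending to one. This probability does not depend on $L$, so it equals one.

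Let $\mathcal I$ be the set of vertices with infinitely many descendants. By the Burton–Keane argument [BK89], a translation-invariant forest in $\mathbb Z^2$ has no vertex from which three disjoint infinite paths emanate. Hence, of any two vertices of $\mathcal I$, one is a descendant of the other.

Lemma 4.3(2), with $L=j^2$, now gives $\mathbb P\big((0,0),(0,j)\in\mathcal I\big)\to0$ as $j\to\infty$. On the other hand, by Cauchy–Schwarz,
$$M^{-2}\sum_{1\le i,j\le M}\mathbb P\big((0,i),(0,j)\in\mathcal I\big)\ge\mathbb P(0\in\mathcal I)^2 .$$
So $\mathbb P(0\in\mathcal I)=0$. $\square$

It follows that the Peano curve is well defined. Lemma 4.3(3) says that, for large $n$, it visits the corners of $x_i^n$ before those of $x_j^n$ exactly when $z_i\prec z_j$.

We also use two standard Brownian estimates. Two independent Brownian motions at distance $\delta$ fail to meet within time $r$ with probability at most $\delta/\sqrt{\pi r}$. Coalescing Brownian motions started from a dense subset of a line have density $1/\sqrt{\pi r}$ after time $r$ [SSS17].

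## 5. Absorption in a random environment

In this section we work in Setting R and prove Theorem 3.3 and Proposition 3.2. Under $\mathbb P$, the stacks at different vertices are independent.

### 5.1 Tame vertices and guards

Let $D=\lceil L^{1/10}\rceil$. Call $x$ *tame* if the first $L^2$ gaps $\tau_1,\tau_2-\tau_1,\dots$ of $X^x$ are all at most $D$, and *wild* otherwise. By (R1) and the moment assumption,
$$\mathbb P(x\text{ is wild})\le L^{-10}\quad\text{for large }L. \tag{5.1}$$
Each gap advances the walk by at least one column. So for tame $x$, both $X^x$ and $\gamma_x$ have the following properties.

- **(T1)** After visiting a column $c<x_1+L^2$, the path never enters a column smaller than $c-D$.
- **(T2)** For $j<L^2$, all its vertices in columns at most $x_1+j$ lie within distance $(j+1)D$ of $x$.

Fix rationals $t$, $\delta>0$ and $r\in(0,1]$, and an integer $i$. Put $c=\lfloor tL\rfloor$ and write $[(t,j\delta)]=(c,y_j)$ for $j\in\mathbb Z$. Define
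$$I=\{c-3D\}\times\big([y_i,y_{i+1})\cap\mathbb Z\big),\qquad g^-=(c,y_{i-1}),\qquad g^+=(c,y_{i+2}).$$
Then $|I|=\delta\sigma\sqrt L+O(1)$. We call $g^\pm$ the *guards* of $I$.

Let $S$ be the event that both guards are tame and that their branches, up to and including their merge vertex, lie in columns smaller than $c+rL$. By Lemma 4.3 and (5.1),
$$\limsup_{L\to\infty}\mathbb P(S^c)\le\frac{3\delta}{\sqrt{\pi r}}. \tag{5.2}$$

**Lemma 5.1.** *For large $L$, on the event $S$, the branch of every tame $u\in I$ passes through the merge vertex of the guards before it reaches any column $c'\ge c+rL$.*

*Proof.* By (T2), in columns at most $c+2D$ the branches of $g^-$, $u$ and $g^+$ stay within $O(D^2)=o(\sqrt L)$ of their starting points. So in these columns $\gamma_{g^-}$ lies below $\gamma_u$, and $\gamma_{g^+}$ lies above it. In particular the guards merge to the right of column $c+2D$.

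Let $\Gamma$ be the closed curve formed by the two guard branches up to their merge vertex and the vertical segment from $g^-$ to $g^+$. It need not be simple. Consider the edge along which $\gamma_u$ first enters column $c+D+1$. The upward ray from its midpoint crosses the upper guard's part of $\Gamma$ an odd number of times, and misses the rest of $\Gamma$. So this midpoint lies in a bounded component of the complement of $\Gamma$.

Since $\gamma_u$ goes to infinity, it must later meet $\Gamma$. By (T1) it never returns to column $c$, so it meets a guard branch, and then follows that branch to the merge vertex. From the midpoint to the merge vertex it stays in the convex hull of $\Gamma$, which lies to the left of $c+rL$. $\square$

Now fix a column $b$ with $1\le\ell:=c-3D-b\le L$. Define the set of *unguarded arrivals*
$$N=\{u\in\mathcal A(b,c-3D)\cap I:\ u\text{ is wild or }S\text{ fails}\}.$$

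**Lemma 5.2.** *For large $L$, we have $\mathbb E|N|\le|I|\big(\rho(\ell)\,\mathbb P(S^c)+3L^{-10}\big)$.*

*Proof.* For $x$ in column $b$, stop $X^x$ when it reaches column $c-2D+1$ and erase its loops. Let $\tilde a(x)$ be the first vertex of the resulting path in column $c-3D$, and let $\widetilde{\mathcal A}$ be the set of these vertices. Then $\widetilde{\mathcal A}$ is determined by the stacks in columns at most $c-2D$.

By (T1), the walk from a tame guard stays in columns at least $c-D$. So $S$ is determined by the stacks in those columns, and is independent of $\widetilde{\mathcal A}$.

If $x$ is tame, then by (T1) its walk never returns to column $c-3D$ after being stopped. Hence $\tilde a(x)=a_{c-3D}(x)$. By invariance under vertical translations, the expected number of wild $x$ in column $b$ with $\tilde a(x)\in I$ equals $|I|\,\mathbb P(0\text{ is wild})$. The same is true with $a_{c-3D}$ in place of $\tilde a$. Therefore
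$$\mathbb E\big[|\mathcal A(b,c-3D)\cap I|;\,S^c\big]\le\mathbb E|\widetilde{\mathcal A}\cap I|\;\mathbb P(S^c)+|I|L^{-10}\le|I|\big(\rho(\ell)\,\mathbb P(S^c)+2L^{-10}\big).$$
Wild vertices of $I$ contribute at most $|I|L^{-10}$ more. $\square$

### 5.2 The density of arrivals

*Proof of Theorem 3.3.* For $b<b'<b''$, the set $\mathcal A(b,b'')$ is the image of $\mathcal A(b,b')$ under $a_{b''}$. Let $I$ be an interval in column $b'$, and tile that column by vertical translates of $I$. Translation invariance gives
$$|I|\,\rho(b''-b)\le\mathbb E\,\#\{a_{b''}(u):u\in\mathcal A(b,b')\cap I\}. \tag{5.3}$$
Taking $|I|=1$ shows that $\rho$ is nonincreasing.

Next use the construction of Section 5.1 with $t=i=0$, $\delta=1/10$ and $r=1/2$. Take $b'=-3D$, $b=b'-L$ and $b''=b+2L$. For large $L$ we have $b''\ge L/2$, and $\mathbb P(S^c)\le1/2$ by (5.2).

By Lemma 5.1, all arrivals in $I\setminus N$ have the same image under $a_{b''}$. So the right side of (5.3) is at most $1+\mathbb E|N|$. Lemma 5.2 then gives
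$$\rho(2L)\le\tfrac12\rho(L)+CL^{-1/2}$$
for all large $L$. Since $\frac12<2^{-1/2}$, the sequence $2^{k/2}\rho(2^k)$ is bounded. Monotonicity of $\rho$ completes the proof. $\square$

*Proof of Proposition 3.2 in Setting R.* Apply the construction of Section 5.1 to all $t\in r\mathbb Z\cap[-K,K]$ and all $|i|\le K/\delta+2$, with $b=\lfloor(t-r)L\rfloor$. Let $F$ consist of the points $(t,j\delta)$ that give the guards. By Lemma 5.2, Theorem 3.3 and (5.2), each set $N$ satisfies
$$\limsup_{L\to\infty}\mathbb E|N|\le C\delta^2/r .$$
There are $O_{K,r}(1/\delta)$ such sets. So for small $\delta$ and large $L$, they are all empty with probability at least $1-\varepsilon/2$. The window $\mathsf B_K$ contains $O(L^{3/2})$ vertices, so by (5.1) these are all tame with probability tending to one.

On both events, consider a directed path in $\mathsf B_K$ whose range of abscissae has length at least $4r$. By (T1), it crosses this range from left to right. So for one of our values of $t$, it visits column $b$ and later passes abscissa $t+r$. In between it visits a vertex of $\mathcal A(b,c-3D)$, which lies in one of our intervals $I$. This vertex is not in $N$. By Lemma 5.1, the path meets $T_F$. $\square$

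## 6. Absorption at weak drift

In this section we work in Setting H. Let $T^*$ be the set of dual edges that do not cross an edge of $T$.

**Lemma 6.1.** *The dual forest $T^*$ has the law of Wilson's tree on the dual lattice for the step distribution $e\mapsto p(-e)$.*

*Proof.* Put $r_i=p(e_i)/p(-e_i)$. The walk is reversible with respect to the conductances
$$c(x,x+e)=p(e)\,r_1^{x_1}r_2^{x_2}.$$
So $T$ is the wired spanning forest of this network [BLPS01, Theorem 5.1]. Its dual is the free spanning forest of the dual network with reciprocal conductances [BLPS01, Theorem 12.2].

At the face $x+(\frac12,\frac12)$, the reciprocal conductances in the directions $e_1,-e_1,e_2,-e_2$ are proportional to
$$\frac1{p(e_2)r_1},\qquad\frac1{p(e_2)},\qquad\frac1{p(e_1)r_2},\qquad\frac1{p(e_1)} .$$
Multiplying by $p(e_1)p(e_2)$ gives $p(-e_1),p(e_1),p(-e_2),p(e_2)$.

By the Choquet–Deny theorem, this walk has no nonconstant bounded harmonic functions. Hence it has no nonconstant harmonic functions of finite energy [LP16, Chapter 9]. Its free and wired forests therefore coincide [BLPS01, Theorem 7.3]. $\square$

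Thus Section 4 applies to $T^*$, with the abscissa reversed and the same $\alpha$ and $\sigma$. For $z\in Q$, let $\gamma^*_z$ be the dual branch from $[z]+(\frac12,\frac12)$. Join it to $\gamma_{[z]}$ by a diagonal segment. The result is a curve $\Lambda_z^n$ that runs from abscissa $-\infty$ to abscissa $+\infty$.

Say that a point off $\Lambda_z^n$ is *above* it if the upward ray from the point has even intersection number with it, and *below* it otherwise. This property is constant on each component of the complement. A path of $T$ that avoids $\gamma_{[z]}$ is disjoint from $\Lambda_z^n$, so it stays on one side.

Fix $t$ and put $z_i=(t,i\delta)$. Let $E_i^+$ be the event that $\Lambda^n_{z_i}$ and $\Lambda^n_{z_{i+1}}$ differ somewhere at abscissa at least $t+r$. Let $E_i^-$ be the event that they differ somewhere at abscissa at most $t-r$.

**Lemma 6.2.** *For rational $t$, $r$ and $\delta$, we have $\limsup_n\mathbb P(E_i^+\cap E_i^-)\le\delta^2/(\pi r)$.*

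*Proof.* Pass to a subsequence that realizes the limsup, and along which the primal and dual branches from all points of $Q$, with their merge vertices, converge jointly. Call the limits $(W_z)$ and $(W_z^*)$. By Lemmas 4.3 and 6.1, these are forward and backward coalescing Brownian motions. Primal and dual branches are disjoint, so by Lemma 4.1 no $W_y$ crosses any $W^*_z$.

Up to null events, the limit of $E_i^+$ is the event that $W_{z_i}$ and $W_{z_{i+1}}$ have not coalesced by $t+r$. Its probability is at most $\delta/\sqrt{\pi r}$.

Similarly, the limit of $E_i^-$ is the event that $W^*_{z_i}(t-r)<W^*_{z_{i+1}}(t-r)$. On this event, some $y\in Q$ with abscissa $t-r$ lies strictly between the two dual paths. Since $W_y$ crosses neither of them, $W_y(t)\in[i\delta,(i+1)\delta]$.

The probability that some $y\in Q$ with abscissa $t-r$ has this last property is at most $\delta/\sqrt{\pi r}$. This event depends only on the forward paths before abscissa $t$. It is therefore independent of $(W_{z_i},W_{z_{i+1}})$, and the two bounds multiply. $\square$

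*Proof of Proposition 3.2 in Setting H.* Choose a large integer $M$. For large $n$, with probability at least $1-\varepsilon/2$, the window $\mathsf B_K$ lies above $\Lambda^n_{(t,-M)}$ and below $\Lambda^n_{(t,M)}$ for every $t\in r\mathbb Z\cap[-K,K]$.

Let $1/\delta$ be an integer, and let $F$ consist of the points $(t,i\delta)$ with these values of $t$ and $|i\delta|\le M$. By Lemma 6.2, for small $\delta$ and large $n$, none of the corresponding events $E_i^+\cap E_i^-$ occurs, with probability at least $1-\varepsilon/2$.

On both events, suppose that a path of $T$ in $\mathsf B_K$ avoids $T_F$ and has a range of abscissae of length at least $4r$. This range contains $[t-r,t+r]$ in its interior for one of our values of $t$. The path is above the first of the corresponding lines and below the last. So for some $i$ it is above $\Lambda^n_{z_i}$ and below $\Lambda^n_{z_{i+1}}$.

The side on which a point lies depends only on the part of the line near the abscissa of that point. The two lines must therefore differ both to the right of $t+r$ and to the left of $t-r$. This means that $E_i^+\cap E_i^-$ occurs, a contradiction. $\square$

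## 7. Convergence of the tree and of its Peano curve

From now on the two settings are treated together.

### 7.1 Absorption and the web

*Proof of Theorem 3.1.* We may take $\varepsilon\in(0,\frac12)$ rational. For a rational $r\le\varepsilon/8$, let
$$F_1=\big(r\mathbb Z\times\tfrac\varepsilon8\mathbb Z\big)\cap\mathsf B_{K+2}.$$
Choose $r$ so small that, with probability at least $1-\varepsilon/3$, each $W_z$ with $z\in F_1$ stays within $\varepsilon/16$ of its initial height for time $7r$. This is possible because the probability of failure is $O_{K,\varepsilon}(r^{-1}e^{-c\varepsilon^2/r})$. Let $F_2$ be given by Proposition 3.2 for $K+1$, $r$ and $\varepsilon/3$, and put $F=F_1\cup F_2$.

By Lemma 4.3, the following reasoning applies for large $n$ with probability at least $1-\varepsilon$. A directed path in $\mathsf B_{K+1}$ that avoids $T_F$ has abscissae in $[t+r,t+6r]$ for some $t\in r\mathbb Z$. Suppose that its range of heights has length at least $\varepsilon/2$. Then it crosses a band $[h-\frac\varepsilon8,h+\frac\varepsilon8]$ vertically, for some $h\in\frac\varepsilon8\mathbb Z$. The branch of $[(t,h)]$ crosses the same slab horizontally inside this band, so the two paths meet, which is impossible.

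Hence the path has diameter at most $\frac\varepsilon{\sqrt2}$. A branch from $\mathsf B_K$ therefore meets $T_F$ before it can leave $\mathsf B_{K+1}$, and adding its last edge leaves the diameter below $\varepsilon$. $\square$

For $y\in Q$, call $[y]+(\frac14,\frac14)$ the *marked corner* of $y$, and let $A_n(y)$ be the time at which $\eta_n$ visits it. Let $V_n^K(y)$ be the time that $\eta_n$ spends in $\mathsf B_K$ between times $0$ and $A_n(y)$, taken with the sign of $A_n(y)$. Let $V^K(y)$ be the signed area of the part of $\mathsf B_K$ between $\Lambda_0$ and $\Lambda_y$.

**Lemma 7.1.** *We have $V_n^K(y)\to V^K(y)$ in law, jointly over $y\in Q$ and $K\in\mathbb N$, and jointly with the convergence in Lemma 4.3 for all points of $Q$.*

*Proof.* Sample $M$ independent uniform points of $\mathsf B_K$, independently of everything else. Replace each by the corner whose lattice cell of side $\frac12$ contains it. The fraction of these corners visited between times $0$ and $A_n(y)$ approximates $|V_n^K(y)|/(4K^2)$, with an $L^2$ error of at most $M^{-1/2}+o(1)$.

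By Lemma 4.3(3), this fraction converges, jointly with any finite set of branches, to the fraction of sampled points that lie between $0$ and $y$ in the order $\prec$. The latter approximates $|V^K(y)|/(4K^2)$ within $M^{-1/2}$. The signs converge by the same lemma. Now let $M\to\infty$. The argument applies simultaneously to finitely many $y$ and $K$. $\square$

By Skorokhod's theorem, fix a coupling in which all the convergences of Lemma 7.1 hold almost surely.

*Proof of Theorem 2.1.* Take $F$ from Theorem 3.1. With probability at least $1-\varepsilon$, each branch from $\mathsf B_K$ consists of a piece of diameter at most $\varepsilon$ followed by a terminal part of $\gamma_{[z]}$ for some $z\in F$. This terminal part is uniformly within $o(1)$ of a restriction of $W_z$, and that restriction belongs to $\mathcal W$.

Conversely, by compactness, the stopped paths of $\mathcal W$ from $\mathsf B_K$ are all within $\varepsilon$ of finitely many paths $W_z$ with $z\in Q$. Each of these is a limit of branches. Since $\varepsilon$ is arbitrary, the theorem follows. $\square$

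### 7.2 The Peano curve

A *sector* of $T_F$ is an angle between cyclically consecutive edges of $T_F$ at one of its vertices. At a leaf it is the full angle. Walking around $T_F$ orders the sectors, and we call this sequence the *contour* of $T_F$.

The Peano curve passes through the sectors in contour order. While it is in a sector, it visits all the finite subtrees of $T$ attached there. For large $n$, the contour consists of $2|F|$ pieces, each running along the lower or the upper side of a single branch $\gamma_{[z]}$.

**Lemma 7.2.** *Given $F$, $K$ and $\varepsilon>0$, there is a finite $F'\subset Q$ such that the following holds for all large $n$, with probability at least $1-\varepsilon$. Every arc of the contour of $T_F$ that lies in $\mathsf B_K$ and has diameter at least $\varepsilon$ contains, in its interior, a sector in which some $[y]$ with $y\in F'$ is attached.*

*Proof.* Such an arc contains a subarc of diameter at least $\varepsilon/(2|F|)$ along one side of one branch $\gamma_{[z]}$. Choose a rational $r>0$ small enough. By uniform continuity of the paths $W_z$, with probability at least $1-\varepsilon/3$ for large $n$, every such subarc covers, with room to spare, an interval of abscissae $J=(jr,(j+1)r)$ to the right of $z$. There are finitely many choices of $z$, $J$ and side.

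Fix one choice. We claim that almost surely there is a $y\in Q$ whose path first meets $\bigcup_{w\in F}W_w$ on $W_z$, at an abscissa in $J$, and from the chosen side.

To see this, take a rational $t\in J$ that is not the abscissa of a point of $F$. Given the paths up to $t$, choose rational heights $h_k$ that tend to $W_z(t)$ from the chosen side. Paths from $F$ that differ from $W_z$ at $t$ are at a positive distance from it. So with probability tending to one, the path from $(t,h_k)$ meets $W_z$ first, and does so within $J$. This proves the claim.

Choose a finite $F'$ that contains such a point for every choice, with probability at least $1-\varepsilon/3$. By parts 2 and 3 of Lemma 4.3, for large $n$ the vertex $[y]$ is attached to $\gamma_{[z]}$ at an abscissa in $J$ and on the chosen side. $\square$

*Proof of Theorem 2.2.* Fix $R>0$ and $\varepsilon\in(0,\frac18)$. By Brownian scaling, $A((0,\pm M))\to\pm\infty$ in probability as $M\to\infty$. So we can choose $z_\pm=(0,\pm M)$ and then $K\in\mathbb N$ such that, with probability at least $1-\varepsilon$:

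- $A(z_-)<-R-1$ and $A(z_+)>R+1$;
- the region between $\Lambda_{z_-}$ and $\Lambda_{z_+}$ lies in $\mathsf B_{K-2}$.

Take $F$ from Theorem 3.1 and $F'$ from Lemma 7.2, enlarged to contain $0$ and $z_\pm$. We work on the intersection of these events and the event that the marked corners of $F'$ are visited in the order $\prec$. For large $n$, this intersection has probability at least $1-4\varepsilon$.

Let $y\prec y'$ be consecutive points of $F'$ with $z_-\preceq y\prec y'\preceq z_+$. We claim that
$$|\eta_n(s)-y|\le4\varepsilon\qquad\text{for all }s\in[A_n(y),A_n(y')]. \tag{7.1}$$
Suppose not, and follow the curve from time $A_n(y)$ until it is first at distance $4\varepsilon$ from $y$. Since $y\in\mathsf B_{K-2}$, this part of the curve stays in $\mathsf B_{K-1}$. By Theorem 3.1, it is always within $\varepsilon+o(1)$ of its current sector of $T_F$.

The sectors that it passes through therefore form a contour arc in $\mathsf B_K$ of diameter at least $2\varepsilon-o(1)$. By Lemma 7.2, the curve visits the marked corner of another point of $F'$ strictly between those of $y$ and $y'$. This is a contradiction, and (7.1) follows.

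By (7.1), the curve stays in $\mathsf B_K$ between times $A_n(z_-)$ and $A_n(z_+)$. So for every $y\in F'$ with $z_-\preceq y\preceq z_+$, we have $A_n(y)=V_n^K(y)$ and $A(y)=V^K(y)$. Lemma 7.1 then shows that $A_n(y)-A(y)=o(1)$ on our event.

Let $\zeta$ be the step function that equals $y$ on $[A(y),A(y'))$, for each consecutive pair $y\prec y'$. These intervals have positive length, and $\zeta$ does not depend on $n$. By (7.1), consecutive values of $\zeta$ differ by at most $4\varepsilon+o(1)$. Therefore, for all large $n$,
$$\mathbb P\Big(\sup_{|s|\le R}|\eta_n(s)-\zeta(s)|>9\varepsilon\Big)\le5\varepsilon. \tag{7.2}$$
Thus $(\eta_n)$ is Cauchy in probability for the locally uniform topology, and it has a continuous limit $\eta$.

Any given $y\in Q$ may be added to $F'$. So $A_n(y)\to A(y)$ in probability, and $\eta(A(y))=y$.

To see that this property determines $\eta$, suppose that an open interval contains no value of $A$ on $Q$. Every step function $\zeta$ is constant on that interval, so by (7.2) the curve $\eta$ is constant there too. But $\eta_n$ spends time at most $\pi a^2+o(1)$ in a disc of radius $a$, so $\eta$ cannot be constant on an interval. Hence $A(Q)$ is dense in $\mathbb R$, and $\eta$ is the Tóth–Werner curve.

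Finally, in Setting R, take two trees that are independent given $\omega$. Lemma 4.2 applies to the walks of both trees together, so their branches converge jointly to two independent webs. The proof above then shows that the two Peano curves converge jointly to independent copies of $\eta$. Consequently
$$\mathbb E\big[(\mathbb E^\omega\Psi(\eta_n))^2\big]\to(\mathbb E\Psi(\eta))^2 .$$
The mean of $\mathbb E^\omega\Psi(\eta_n)$ converges to $\mathbb E\Psi(\eta)$ and its variance tends to zero, which proves the last assertion. $\square$

*Proof of Corollary 2.3.* For these weights, $v=(m/L,0)$, $\alpha=0$ and $\sigma^2=L/(2m)$. So the rescaling in the corollary turns $s\mapsto\mathcal P(4L^2s)/L$ into exactly the curve $\eta_n$.

Let $m_n\to\infty$. Choose $L_n\ge m_n^2$ along the subsequence that defines $\zeta^{m_n}$, so large that the law of $\eta_n$ is within Prokhorov distance $1/n$ of the law of the rescaled $\zeta^{m_n}$. Since $L_nv_1=m_n\to\infty$, we are in Setting H, and Theorem 2.2 applies. $\square$
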